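\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Uniform finiteness of close encounters\\ in the gravitational $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a bounded solution of the gravitational $N$-body problem has a uniformly bounded number of close encounters per unit time, for every $N$ and all positive masses. More precisely, an interval of length $T$ contains $O(1+T)$ instants $t_k$ such that all mutual distances are at least $c\min_k|t-t_k|^{2/3}$. The constants depend only on the masses and on the velocity scale of the initial state. The key step is an a priori H\"older estimate with exponent $2/3$ for the positions. It follows that the renormalized time of Anto\~nana, Chartier, Makazaga and Murua is $O((1+T)\log(2+1/\delta))$, where $\delta$ is the closest approach, and that the solution is approximated by rational functions of the physical time at a root-exponential rate independent of $\delta$. We also show that the bounded motions with an encounter closer than $\delta$ have measure $O(\delta)$, and that bounded motions can be computed in polynomial time on average. The orders of the bounds on encounters, renormalized time and measure are attained.
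\end{abstract}

\section{Introduction}

Let $N\ge2$ bodies have masses $m_i>0$, positions $q_i\in\R^3$ and velocities $v_i=\dot q_i$. We choose units in which the gravitational constant and the total mass equal $1$, and we keep the centre of mass at the origin. Newton's equations are
\begin{equation}\label{eq:newton}
\ddot q_i=\sum_{j\ne i}\frac{m_j(q_j-q_i)}{r_{ij}^3},\qquad r_{ij}=\|q_i-q_j\|.
\end{equation}
Solutions are always understood in the classical sense, without collisions. We write
\[
\mu=\min_i m_i,\qquad r(t)=\min_{i<j}r_{ij}(t),\qquad \delta(T)=\min_{0\le t\le T}r(t).
\]

The prize problem of King Oscar II asked for a convergent series representing the solutions of \eqref{eq:newton}. Sundman \cite{sundman} gave one for three bodies and Wang \cite{wang} for any number. Both introduce a new time variable that slows the motion down during close encounters. Anto\~nana, Chartier, Makazaga and Murua \cite{acmm} found a uniform way of doing this. They set
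\begin{equation}\label{eq:s}
\tau=\theta(t)=\int_0^t\frac{dt'}{s(q(t'),v(t'))},\qquad
s^{-2}=\sum_{i<j}\left(\frac{\|v_i-v_j\|^2}{r_{ij}^2}+\frac{F_i+F_j}{r_{ij}}\right),
\end{equation}
with $F_i=\sum_{k\ne i}m_k/r_{ik}^2$. They proved that every solution is holomorphic in $\tau$ on a strip of absolute width; see also \cite{acm}. One can therefore integrate with a constant step in $\tau$, and reaching time $T$ takes a number of steps proportional to $\theta(T)$.

This leaves open how large $\theta(T)$ is. Conservation of energy gives a bound of order $\delta(T)^{-3/2}$, and for bounded motions the Lagrange--Jacobi identity lowers this to $\delta(T)^{-1/2}$. To do better one has to know how many close encounters can take place in a given time. For hard balls this is a question of Sinai. Finiteness was proved by Vaserstein \cite{vaserstein}, and a uniform bound by Burago, Ferleger and Kononenko \cite{bfk}. Gravitation presents a new difficulty, because the energy does not bound the velocities. A passage near triple collision can leave behind an arbitrarily tight binary \cite{mcgehee}, and the solutions of Xia \cite{xia} have infinitely many encounters in finite time. In both cases, however, some bodies leave at a very high speed. We show that this is the only obstruction.

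\begin{definition}\label{def:conf}
Let $\Lambda,R,T>0$. A solution of \eqref{eq:newton} is \emph{$(\Lambda,R,T)$-confined} if
\begin{enumerate}
\item[(i)] $r(0)\ge\Lambda^{-2}$ and $\|v_i(0)\|\le\Lambda$ for all $i$;
\item[(ii)] it is defined on $[0,T+2R/\Lambda]$, and $\|q_i(t)\|\le R$ there for all $i$.
\end{enumerate}
\end{definition}

Condition (i) only fixes the velocity scale $\Lambda$ of the initial state. Condition (ii) is mild, because our deterministic estimates do not depend on $R$. For example, if (i) holds and $\|q_i(t)\|\le R_0+\Lambda t/2$ for all $t\ge0$, then the solution is confined for every $T$, with $R=2R_0+\Lambda T$. Hence all forward global solutions of at most linear growth are covered.

Our main result, Theorem~\ref{th:main}, states that for a confined solution there is a set $S\subset[0,T]$ with
\[
\#S\le\mu^{-\kappa N}(1+\Lambda^3T)\qquad\text{and}\qquad r(t)\ge\mu^{\kappa}\dist(t,S)^{2/3}\quad(0\le t\le T),
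\]
where $\kappa$ is an absolute constant. Nothing is assumed about the angular momentum, or about the number of bodies taking part in an encounter. As a consequence $\theta(T)$ is only logarithmic in $1/\delta(T)$.

The closest earlier results concern a single solution approaching a singularity. Von Zeipel \cite{zeipel} showed that if such a solution stays bounded, then its positions converge. Sperling \cite{sperling} proved that the colliding clusters have bounded energies and shrink like $|t-t^*|^{2/3}$. Duignan and Quaschner \cite{dq} recently extended these facts to more general potentials and to subsystems. In these results the constants and the range of validity depend on the solution, whereas counting encounters requires uniform estimates.

On the measure-theoretic side, collisions have measure zero by the work of Saari \cite{saari}; see also \cite{fk,dq}. Kawamura, Thies and Ziegler \cite{ktz} showed that quantitative bounds on near-collisions lead to average-case polynomial algorithms, and they carried this out for the planar circular restricted three-body problem. We obtain the sharp quantitative bound for confined motions of any number of bodies.

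The paper is organized as follows. Section~\ref{sec:main} states the results: the a priori estimates in Subsection~\ref{ss:apriori}, the bound on encounters and its consequences in Subsection~\ref{ss:enc}, and the probabilistic and computational statements in Subsection~\ref{ss:prob}. Section~\ref{sec:proofs} contains the proofs. Section~\ref{sec:ex} discusses sharpness, and Section~\ref{sec:concl} lists what remains open.

\section{Main results}\label{sec:main}

The letters $C$, $c$ and $\Gamma$ denote numbers of the form
\[
C=\mu^{-\kappa},\qquad c=\mu^{\kappa},\qquad \Gamma=\mu^{-\kappa N},
\]
where $\kappa>0$ is an absolute constant that may change from one occurrence to the next. Constants with a subscript are of the same form but keep their value. Since $2\le N\le1/\mu$, numerical factors and fixed powers of $N$ can be absorbed into $C$.

For a nonempty set of bodies $A$, let $m_A$ be its mass, $q_A$ and $v_A$ the position and velocity of its centre of mass, and $p_A=m_Av_A$. Its internal moment of inertia, kinetic energy, potential and energy are
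\begin{gather*}
I_A=\sum_{i\in A}m_i\|q_i-q_A\|^2,\qquad K_A=\frac12\sum_{i\in A}m_i\|v_i-v_A\|^2,\\
U_A=\sum_{i<j\text{ in }A}\frac{m_im_j}{r_{ij}},\qquad h_A=K_A-U_A.
\end{gather*}
We denote by $D_A$ and $r_A$ the largest and the smallest distance between two bodies of $A$, and by $d_A$ the distance from $A$ to the remaining bodies. For a single body $D_A=0$ and $r_A=\infty$. For the whole system $d_A=\infty$.

\subsection{A priori estimates for confined solutions}\label{ss:apriori}

\begin{theorem}\label{th:apriori}
Every $(\Lambda,R,T)$-confined solution satisfies
\begin{equation}\label{eq:holder}
\|q_i(t)-q_i(t')\|\le C\big(\Lambda|t-t'|+|t-t'|^{2/3}\big),\qquad t,t'\in[0,T+R/\Lambda].
\end{equation}
Moreover, for every nonempty $A$ and $0\le t\le T+\Lambda^{-3}/6$,
\begin{equation}\label{eq:tame}
\|p_A\|\le C\big(\Lambda+d_A^{-1/2}\big),\qquad |h_A|\le C\big(\Lambda^2+d_A^{-1}\big).
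\end{equation}
\end{theorem}

\begin{remark}
Read in reverse, \eqref{eq:tame} is an escape criterion that can be checked on the current state. Suppose that (i) holds and that \eqref{eq:tame} fails at some time, for instance because a tight binary has formed. Then either the solution becomes singular, or $\limsup_{t\to\infty}\max_i\|q_i(t)\|/t\ge\Lambda/2$.
\end{remark}

\subsection{Close encounters and the length of the renormalized time}\label{ss:enc}

\begin{theorem}\label{th:main}
For every $(\Lambda,R,T)$-confined solution there is a nonempty set $S\subset[0,T]$ with at most $\Gamma(1+\Lambda^3T)$ elements such that
\[
r(t)\ge c\,\dist(t,S)^{2/3},\qquad 0\le t\le T.
\]
\end{theorem}

\begin{remark}
For each $\rho>0$, the set $\{t\le T: r(t)\le\rho\}$ is thus covered by $\#S$ intervals of length $C\rho^{3/2}$. If $\rho\le\Lambda^{-2}$, then by \eqref{eq:holder} a mutual distance needs a time at least $c\rho^{3/2}$ to fall from $\rho$ to $\rho/2$. Hence this happens at most $\Gamma(1+\Lambda^3T)$ times in $[0,T]$, however small $\rho$ is. For equal masses, $\Gamma=e^{O(N\log N)}$.
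\end{remark}

\begin{theorem}\label{th:theta}
For every $(\Lambda,R,T)$-confined solution, the renormalized time \eqref{eq:s} satisfies
\[
\theta(T)\le\Gamma\,(1+\Lambda^3T)\,\log\Big(2+\frac1{\Lambda^2\delta(T)}\Big).
\]
\end{theorem}

The power series of \cite{sundman,wang,acmm} converge too slowly to be used. Theorem~\ref{th:main} gives approximations in the physical time whose rate of convergence is not affected by close encounters.

\begin{theorem}\label{th:rational}
For every $(\Lambda,R,T)$-confined solution and $0<\varepsilon\le1/2$, each coordinate of each $q_i$ is approximated on $[0,T]$, with error at most $\varepsilon\Lambda^{-2}$, by a rational function of $t$ of degree at most
\[
\Gamma\,(1+\Lambda^3T)\,\log^2\frac{2+\Lambda^3T}{\varepsilon}.
\]
\end{theorem}

\subsection{Probability of close encounters and cost of integration}\label{ss:prob}

Let $\Omega$ be the set of states with $\|q_i\|\le R$ and $\|v_i\|\le\Lambda$ for all $i$. Let $P$ be the Liouville measure of the barycentric phase space, restricted to $\Omega$ and normalized. Let $\cC\subset\Omega$ be the set of initial states of $(\Lambda,R,T)$-confined solutions. By the theorems of von Zeipel and Saari quoted above, almost every state satisfying (i) either belongs to $\cC$ or leads out of the ball of radius $R$ by time $T+2R/\Lambda$.

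\begin{theorem}\label{th:measure}
For $0<\delta\le\Lambda^{-2}$,
\[
P\big(\cC\cap\{\delta(T)\le\delta\}\big)\le\Gamma\,\frac{(1+\Lambda^3T)\,\delta}{\Lambda^4R^3}.
\]
Furthermore, $\displaystyle\int_{\cC}\theta(T)\,dP\le\Gamma\Lambda^3T$.
\end{theorem}

\begin{corollary}\label{cor:long}
For almost every initial state whose solution is defined and bounded on $[0,\infty)$, the ratio $\theta(t)/t$ has a finite limit as $t\to\infty$, and $r(t)\ge1/(t\log^2t)$ for all large $t$.
\end{corollary}

In the next statement $T$ is rational, and the masses and the initial state are assumed to be available to any requested precision.

\begin{corollary}\label{cor:cost}
Fix the masses and $\Lambda$, and put $M=(1+T)\log(2+1/\delta(T))$. The state at time $T$ of a $(\Lambda,R,T)$-confined solution can be computed with error at most $2^{-n}$ by $O(M)$ Taylor steps of order $O(n+M)$. The number of bit operations is polynomial in $n$, $M$ and $\log(2+R)$. Its integral over $\cC$ with respect to $P$ is bounded by a polynomial in $n$, $T$ and $\log(2+R)$.
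\end{corollary}

\section{Proofs of main results}\label{sec:proofs}

Replacing $q(t)$ by $\Lambda^2q(\Lambda^{-3}t)$ preserves \eqref{eq:newton} and the renormalized time. We therefore assume from now on that $\Lambda=1$. Then $r(0)\ge1$ forces $R\ge1/2$, and the total energy has modulus at most $1$.

\subsection{The a priori estimates}

The first lemma says that the momentum carried by the bodies beyond a fixed plane is almost nondecreasing, whatever happens during encounters. Maximizing over clusters with a bonus that keeps nearby bodies together is an idea of Graf \cite{graf}, who applied it to the moment of inertia. Estimates for particle systems that rest on the conservation of momentum appear in \cite{vaserstein,serre}.

\begin{lemma}\label{lem:convex}
Let $q$ be a solution on an interval, $e$ a unit vector, $a\in\R$ and $y_i=e\cdot q_i-a$. Let $\ell:\R\to(0,\infty)$ be convex, and let $\Phi''=(2\mu\ell)^{-2}$. Put
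\[
J(t)=\max_{B\subset\{1,\dots,N\}}\big(Y_B(t)+m_B^2\,\ell(t)\big),\qquad Y_B=\sum_{i\in B}m_iy_i,
\]
where the empty set contributes $0$. Then $J+\Phi$ is convex.
\end{lemma}

\begin{proof}
Let $B$ realize the maximum at time $t_0$, and let $i\in B$, $j\notin B$. Comparing $B$ with $B\setminus\{i\}$ and with $B\cup\{j\}$ gives, at $t_0$,
\[
y_i+(2m_B-m_i)\ell\ge0\ge y_j+(2m_B+m_j)\ell .
\]
Hence $r_{ij}\ge y_i-y_j\ge2\mu\ell$. The forces internal to $B$ cancel in $\ddot Y_B$, so
\[
|\ddot Y_B(t_0)|\le m_B(1-m_B)\,(2\mu\ell(t_0))^{-2}<\Phi''(t_0).
\]
This also holds if $B$ is empty or contains all bodies. Thus $Y_B+m_B^2\ell+\Phi$ is convex near $t_0$. It lies below $J+\Phi$ and touches it at $t_0$. So the continuous function $J+\Phi$ has a local supporting line at every interior point, and is therefore convex.
\end{proof}

\begin{proof}[Proof of \eqref{eq:holder}]
Fix $0\le t_0<t_1\le T+R$. Put $\Delta=t_1-t_0$, $\sigma=\Delta^{-1/3}$ and $b=T+2R$. Apply Lemma~\ref{lem:convex} with
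\[
\ell(t)=\sigma^{-2}+\sigma|t-t_0|,\qquad \Phi'(t_0)=0,
\]
so that $|\Phi'|\le\sigma/(4\mu^2)$. Since $|\dot Y_B(0)|\le1$, the right derivative of $J+\Phi$ at $0$ is at least $-1-C\sigma$. Since $|Y_B(b)-Y_B(t_1)|\le2R$ and $b-t_1\ge R$, the slope of $J+\Phi$ over $[t_1,b]$ is at most $2+C\sigma$. By convexity, its slope over $[t_0,t_1]$ lies between these two numbers. Hence
\[
|J(t_1)-J(t_0)|\le2\Delta+C\Delta^{2/3}.
\]
Now consider
\[
G(t,a)=\sum_jm_j\,(e\cdot q_j(t)-a)_+=\max_BY_B(t).
\]
At $t_0$ and $t_1$ we have $0\le J-G\le\ell\le2\Delta^{2/3}$. The same argument applies with any $t\in(t_0,t_1]$ in place of $t_1$. Therefore
\begin{equation}\label{eq:G}
|G(t,a)-G(t_0,a)|\le\omega:=C(\Delta+\Delta^{2/3}),\qquad t\in[t_0,t_1],\ a\in\R.
\end{equation}
The positions can be recovered from $G$ through the identity
\[
G(t,a-\lambda)-2G(t,a)+G(t,a+\lambda)=\sum_jm_j\big(\lambda-|e\cdot q_j(t)-a|\big)_+ .
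\]
Take $\lambda=5\omega/\mu$ and $a=e\cdot q_i(t)$. The right side is then at least $5\omega$. By \eqref{eq:G}, the same expression at time $t_0$, with the same $a$, is positive. So $e\cdot q_i(t)$ lies within $\lambda$ of one of the points $e\cdot q_j(t_0)$. The interval $\{e\cdot q_i(t):t_0\le t\le t_1\}$ is thus covered by $N$ intervals of length $2\lambda$, and has length at most $2N\lambda$. As $e$ is arbitrary, \eqref{eq:holder} follows.
\end{proof}

We shall use \eqref{eq:holder} in the following form. There is $c_0\le1/6$ such that, for $0<\rho\le1$ and $t,t'\in[0,T+1/2]$,
\begin{equation}\label{eq:slow}
|t-t'|\le c_0\rho^{3/2}\quad\Longrightarrow\quad\|q_i(t)-q_i(t')\|\le\rho/4\quad\text{for all }i.
\end{equation}
During such a time every mutual distance changes by at most $\rho/2$.

\begin{lemma}\label{lem:mom}
Let $0\le t\le T+1/3$. Then $\|p_A\|\le C(1+d_A^{-1/2})$ for every nonempty $A$. If moreover $d_A\ge\rho/2$ and $D_A\le N\rho$ for some $\rho\in(0,1]$, then
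\begin{equation}\label{eq:cluster}
|\dot I_A|\le CD_A^{1/2},\qquad |\ddot I_A-2K_A-2h_A|\le\frac C\rho,\qquad |\dot h_A|\le\frac{C\sqrt{K_A}}{\rho^2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=\min(1,d_A(t))$. On $[t,t+c_0\lambda^{3/2}]$ we have $d_A\ge\lambda/2$ by \eqref{eq:slow}, so $\|\dot p_A\|\le4/\lambda^2$. Again by \eqref{eq:slow}, the mean of $p_A$ over this interval has norm at most $\lambda^{-1/2}/(4c_0)$. This proves the bound on $p_A(t)$.

For the first inequality in \eqref{eq:cluster}, fix a unit vector $e$. Number the bodies of $A$ so that the numbers $y_i=e\cdot q_i$ satisfy $y_1\le\dots\le y_k$. Put $g_l=y_{l+1}-y_l$ and $A_l=\{l+1,\dots,k\}$. Summation by parts gives
\[
\sum_{i\in A}m_i\,\big(e\cdot(q_i-q_A)\big)(v_i-v_A)=\sum_{l<k}g_l\,\big(p_{A_l}-m_{A_l}v_A\big).
\]
Both $d_{A_l}$ and $d_A$ are at least $\min(g_l,\rho/2)\ge g_l/(2N)$, and $g_l\le N$. So the $l$-th term has norm at most $Cg_l^{1/2}\le CD_A^{1/2}$. Taking the scalar product with $e$ and summing over an orthonormal basis gives the bound on $\dot I_A$.

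Finally, let $a_i$ be the acceleration of body $i\in A$ caused by the bodies outside $A$, so that $\|a_i\|\le4/\rho^2$. The other two inequalities follow from
\[
\ddot I_A=4K_A-2U_A+2\sum_{i\in A}m_i(q_i-q_A)\cdot a_i,\qquad
\dot h_A=\sum_{i\in A}m_i(v_i-v_A)\cdot a_i.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:apriori}]
It remains to bound $h_A$. Fix $t\le T+1/6$ and put $\rho=\min(1,d_A(t))$. Join $i$ and $j$ by an edge when $r_{ij}(t)<\rho$. Then $A$ is a union of connected components of this graph.

Let $B$ be any component and $\Delta=c_0\rho^{3/2}$. On $[t,t+\Delta]$ we have $d_B\ge\rho/2$ and $D_B\le N\rho$. The first two inequalities of \eqref{eq:cluster} give
\[
\int_t^{t'}(K_B+h_B)\le C\rho^{1/2},\qquad t\le t'\le t+\Delta .
\]
Suppose $h_B(t)>0$, and let $t'\le t+\Delta$ be the largest time such that $h_B\ge0$ on $[t,t']$. Then the integrals of $K_B$ and of $h_B$ over $[t,t']$ are each at most $C\rho^{1/2}$. Either $h_B(t')=0$ or $t'=t+\Delta$, and in both cases $h_B\le C/\rho$ somewhere in $[t,t']$. Moreover, by the Cauchy--Schwarz inequality,
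\[
\int_t^{t'}|\dot h_B|\le C\rho^{-2}(\Delta\,\rho^{1/2})^{1/2}\le C/\rho .
\]
Hence $h_B(t)\le C/\rho$ for every component $B$.

If $A'$ is a union of components, then $h_{A'}-\sum_{B\subset A'}h_B$ equals
\[
\sum_{B\subset A'}\frac{\|p_B\|^2}{2m_B}-\frac{\|p_{A'}\|^2}{2m_{A'}}-\Big(U_{A'}-\sum_{B\subset A'}U_B\Big).
\]
By Lemma~\ref{lem:mom}, this has modulus at most $C/\rho$ at time $t$. Take first for $A'$ the whole system, whose energy is at least $-1$. This gives $\sum_Bh_B(t)\ge-C/\rho$. Together with the upper bounds, it yields $|h_B(t)|\le C/\rho$ for every $B$. Taking $A'=A$ completes the proof.
\end{proof}

\subsection{Counting the encounters}

We argue by induction on the number of bodies in a cluster. The count at each level uses Sundman's monotone function $\dot I\,I^{-1/4}$, as in \cite{sundman,mcgehee}. Theorem~\ref{th:apriori} and Lemma~\ref{lem:mom} make this function bounded and almost monotone for every isolated cluster.

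\begin{proposition}\label{prop:ind}
There are $c_1\le1$ and $C_1$ with the following property. Let $A$ have at most $k$ elements and let $0<\rho\le1$. Let $\cJ\subset[0,T]$ be a closed interval of length at most $\rho^{3/2}$ on which $d_A\ge\rho$. Then there is a nonempty set $S\subset\cJ$ with at most $n_k=C_1^{k-1}$ elements such that
\begin{equation}\label{eq:control}
r_A(t)\ge c_1\dist(t,S)^{2/3},\qquad t\in\cJ.
\end{equation}
\end{proposition}

\begin{proof}
There is nothing to prove for a single body. Let $\#A=k\ge2$ and assume the statement for $k-1$. We say that a closed subinterval of $\cJ$ is \emph{controlled by $n$ points} if \eqref{eq:control} holds on it for a nonempty set of at most $n$ of its points. None of the constants chosen below depends on $k$, $c_1$ or $C_1$.

\smallskip
\emph{Step 1: splitting the cluster.} Suppose that $t_0\in\cJ$ and $0<\lambda\le\min(\rho,D_A(t_0))$. We claim that
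\begin{equation}\label{eq:split}
\cJ\cap\big[t_0,\ t_0+c_0(\lambda/2N)^{3/2}\big]\quad\text{is controlled by $2n_{k-1}$ points.}
\end{equation}
Put $\rho'=\lambda/(2N)$. At time $t_0$ the set $A$ splits into two nonempty parts $A'$ and $A''$ at distance at least $\lambda/N=2\rho'$, since otherwise $D_A(t_0)<\lambda$. By \eqref{eq:slow}, the parts stay at distance at least $\rho'$ on the interval in \eqref{eq:split}. So $d_{A'},d_{A''}\ge\rho'$ there. Apply the induction hypothesis to $A'$ and $A''$, and let $S$ be the union of the two resulting sets. Distances between $A'$ and $A''$ are at least $\rho'\ge\dist(t,S)^{2/3}$. This proves \eqref{eq:split}.

\smallskip
\emph{Step 2: reduction to a small cluster.} Drop the index $A$ from $I,K,U,h,D$. By \eqref{eq:tame} and \eqref{eq:cluster} there is $C_2$ such that, at times in $\cJ$ with $D\le\rho$,
\begin{equation}\label{eq:LJ}
|h|\le C_2/\rho,\qquad|\ddot I-2U|\le C_2/\rho,\qquad|\ddot I-2K|\le C_2/\rho .
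\end{equation}
Put $\epsilon=\mu^2/C_2$. Cut $\cJ$ into at most $C$ closed intervals of length at most $c_0(\epsilon\rho/4N)^{3/2}$. If $D\ge\epsilon\rho/2$ at the left end of one of them, then \eqref{eq:split} applies to it. Otherwise \eqref{eq:slow} gives $D\le\epsilon\rho$ on all of it.

It therefore suffices to show that $\cJ$ is controlled by $Cn_{k-1}$ points under the additional assumption that $D\le\epsilon\rho$ on $\cJ$.

\smallskip
\emph{Step 3: the size of the cluster.} Put $x=\sqrt I$, so that $\mu D\le x\le D$. We have $U\ge\mu^2/D\ge C_2/\rho$. By \eqref{eq:LJ},
\[
\ddot I\ge U\ge\mu^3/x .
\]
Thus $I$ is strictly convex. Let $t_*$ be its minimum point on $\cJ$. Between $t_*$ and $t$ we have $x\le x(t)$, and also $\dot I(t_*)(t-t_*)\ge0$. Taylor's formula gives $x(t)^2\ge\mu^3(t-t_*)^2/(2x(t))$. Hence
\begin{equation}\label{eq:size}
x(t)\ge c\,|t-t_*|^{2/3},\qquad\int_\cJ x^{-1/2}\,dt\le C|\cJ|^{2/3}\le C\rho .
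\end{equation}

\smallskip
\emph{Step 4: the shape of the cluster.} Let $w=\dot I\,x^{-1/2}=2x^{1/2}\dot x$. By \eqref{eq:cluster}, $|w|\le C$. By \eqref{eq:LJ},
\[
\dot w=x^{-1/2}(\ddot I-\dot x^2)\ge x^{-1/2}(2K-\dot x^2)-C_2\,\rho^{-1}x^{-1/2}.
\]
Integrating and using \eqref{eq:size}, we obtain
\[
\int_\cJ x^{-1/2}(2K-\dot x^2)\,dt\le C .
\]
The integrand is nonnegative by the Cauchy--Schwarz inequality. Furthermore, since $D\le\rho$,
\[
2K-\dot x^2=2U+2h-\frac{w^2}{4x}\ge\frac{2\mu^2}{r_A}-\frac{C_3}{D}.
\]
Put $\eta=\mu^2/(C_3+1)$. When $r_A\le\eta D$, the last expression is at least $1/D$. Consequently
\begin{equation}\label{eq:budget}
\int_{\{t\in\cJ:\ r_A\le\eta D\}}D^{-3/2}\,dt\le C .
\end{equation}

\smallskip
\emph{Step 5: covering.} Let $E=\{t\in\cJ:r_A\le\eta D/4\}$, a closed set. Outside $E$, \eqref{eq:size} gives $r_A\ge\eta x/4\ge c|t-t_*|^{2/3}$. We take this constant $c$ as $c_1$.

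For $t_0\in E$ put $D_0=D(t_0)$ and
\[
\cJ(t_0)=\big[t_0,\ t_0+c_0(\eta D_0/2N)^{3/2}\big].
\]
By \eqref{eq:split} with $\lambda=\eta D_0$, the interval $\cJ\cap\cJ(t_0)$ is controlled by $2n_{k-1}$ points. On it, mutual distances change by at most $\eta D_0/8$. Hence $D_0/2\le D\le2D_0$ and $r_A\le3\eta D_0/8\le\eta D$ there. So if $\cJ(t_0)\subset\cJ$, this interval contributes at least $c$ to the integral \eqref{eq:budget}.

If $E$ is not empty, let $t_1$ be its first point. Let $t_{l+1}$ be the first point of $E$ at or after the right end of $\cJ(t_l)$, as long as there is one. The intervals $\cJ(t_l)$ have disjoint interiors, and each one that has a successor lies in $\cJ$. By \eqref{eq:budget} the process stops after at most $C$ steps, and the intervals then cover $E$. Their control points together with $t_*$ control $\cJ$. This gives $Cn_{k-1}$ points, and the induction closes for a suitable $C_1$.
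\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Cut $[0,T]$ into $\lceil T\rceil$ intervals of length at most $1$. Apply Proposition~\ref{prop:ind} to each of them, with $A$ the whole system and $\rho=1$.
\end{proof}

From now on $S$ is the set just constructed, and $\bar r=\min(1,r)$. Since $\dist(t,S)\le1$, we have
\begin{equation}\label{eq:rbar}
\bar r(t)^{3/2}\ge c\,\dist(t,S),\qquad0\le t\le T.
\end{equation}
Taking $A=\{i\}$ shows that every state satisfying \eqref{eq:tame} also satisfies
\begin{equation}\label{eq:sbound}
\|v_i\|\le C\bar r^{-1/2},\qquad s^{-1}\le C\bar r^{-3/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:theta}]
Put $\bar\delta=\min(1,\delta(T))$. By \eqref{eq:rbar},
\begin{equation}\label{eq:logint}
\int_0^T\bar r^{-3/2}\,dt\le C\,\#S\int_{-1}^1\frac{du}{\max(|u|,\bar\delta^{3/2})}
\le\Gamma(1+T)\log\Big(2+\frac1{\delta(T)}\Big).
\end{equation}
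The theorem now follows from \eqref{eq:sbound}.
\end{proof}

\subsection{Rational approximation}

For complex vectors put $\|(q,v)\|_\rho=\max_i\max(\rho^{-1}\|q_i\|,\rho^{1/2}\|v_i\|)$. We need the usual local existence statement in complex time; sharper versions are given in \cite{acmm,acm}.

\begin{lemma}\label{lem:cauchy}
There is $c_2$ with the following property. Let $t\in[0,T]$ and $\rho=\bar r(t)$. Consider the complex solutions whose state at time $t$ is within $1/20$ of $(q(t),v(t))$ in the norm $\|\cdot\|_\rho$. They are holomorphic, jointly in that state and in the time $z$, for $|z-t|\le c_2\rho^{3/2}$. They stay within $1/10$ of $(q(t),v(t))$ for these times.
\end{lemma}

\begin{proof}
On the ball of radius $1/10$, the vector $q_i-q_j$ differs from its value at the centre by at most $r_{ij}(t)/5$. So $(q_i-q_j)^T(q_i-q_j)$ differs from $r_{ij}(t)^2$ by less than $r_{ij}(t)^2/2$. The vector field is therefore holomorphic on this ball. By \eqref{eq:sbound}, its norm $\|\cdot\|_\rho$ is at most $C\rho^{-3/2}$. Picard iteration gives the result.
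\end{proof}

The next proof follows the classical method for functions with isolated singularities \cite{gonchar}. It uses Newman's theorem \cite{newman}: for $n\ge5$ there is a rational function of degree at most $n$ within $3e^{-\sqrt n}$ of $|t|$ on $[-1,1]$.

\begin{proof}[Proof of Theorem~\ref{th:rational}]
Add $0$ and $T$ to $S$. Let $f$ be a coordinate of $q_i$, and let $L$ be its piecewise linear interpolant at $S$. Fix $0<\eta<1$.

Let $a<b$ be consecutive points of $S$, and put $d(t)=\min(t-a,b-t)\le1$. By \eqref{eq:rbar} and Lemma~\ref{lem:cauchy}, $g=f-L$ extends holomorphically from $(a,b)$ to a neighbourhood of the rhombus
\[
\{z:\ a<\operatorname{Re}z<b,\ |\operatorname{Im}z|\le c_3\,d(\operatorname{Re}z)\}.
\]
By \eqref{eq:holder} and \eqref{eq:sbound}, $|g'|\le Cd^{-1/3}$ there, and hence $|g|\le Cd^{2/3}$. For real $t\ne a,b$, Cauchy's formula on the boundary of the rhombus reads
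\[
g(t)\,\mathbf 1_{(a,b)}(t)=\frac1{2\pi i}\oint\frac{g(z)}{z-t}\,dz .
\]
On the contour we have $|z-t|\ge c_3d$. So the part of the contour where $d\le\eta$ contributes at most $C\eta^{2/3}$.

Cut the rest into at most $C\log(2/\eta)$ segments, each lying within $|\operatorname{Im}z_0|/2$ of one of its points $z_0$. On such a segment, replace $1/(z-t)$ by
\[
\sum_{n<p}\frac{(z_0-z)^n}{(z_0-t)^{n+1}},\qquad p=\lceil\log_2(2/\eta)\rceil .
\]
This changes the integral over the segment by at most $C\eta$ and turns it into a rational function of $t$ of degree at most $p$. Adding up and taking real parts, we approximate $g\mathbf 1_{(a,b)}$ on $\R$ within $C\eta^{2/3}$ by a rational function of degree at most $C\log^2(2/\eta)$.

Next, $L-f(0)$ is the sum, over consecutive points $a<b$ of $S$, of the functions
\[
\frac{f(b)-f(a)}{2(b-a)}\big(|t-a|-|t-b|+b-a\big).
\]
If $b-a\le\eta$, this function is bounded by $C\eta^{2/3}$ by \eqref{eq:holder}, and we discard it. Otherwise its coefficient is at most $C\eta^{-1/3}$ in modulus. In that case we approximate $|t-a|$ and $|t-b|$ within $\eta$ on $[0,T]$ by Newman's theorem, with degree at most $C\log^2((2+T)/\eta)$.

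The total error is at most $C\eta^{2/3}\#S$. Choosing $\eta=(\varepsilon/(C\,\#S))^{3/2}$ gives the stated degree.
\end{proof}

\subsection{Volume estimates}

Let $\cT$ be the set of barycentric states with $\|q_i\|\le R$ for all $i$ that satisfy \eqref{eq:tame} for all $A$. Confined solutions stay in $\cT$ on $[0,T+1/6]$. We write $\vol$ for the Liouville measure.

\begin{lemma}\label{lem:vol}
We have $\vol\Omega\ge\Gamma^{-1}R^{3N-3}$ and $\vol\cT\le\Gamma R^{3N-3}$. For $0<\rho\le2$,
\[
\vol(\cT\cap\{r\le\rho\})\le\Gamma R^{3N-6}\rho^{5/2}.
\]
\end{lemma}

\begin{proof}
Consider a tree on $\{1,\dots,N\}$ with edges $e_k=(i_k,j_k)$, $1\le k<N$. Let $\xi_k=q_{i_k}-q_{j_k}$, and let $A_k$ be the component containing $i_k$ after $e_k$ is removed. Since the total momentum vanishes,
\[
\sum_im_iv_i\cdot dq_i=\sum_kp_{A_k}\cdot d\xi_k .
\]
So the $(\xi_k,p_{A_k})$ are canonical coordinates. For a star, the conditions $\|\xi_k\|\le R/2$ and $\|p_{A_k}\|\le\mu/N$ define a subset of $\Omega$. This proves the first inequality.

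Given a configuration, choose a spanning tree of minimal total length. Order its edges so that the lengths $l_k=\|\xi_k\|$ are nondecreasing. For every partition of the bodies into two parts, such a tree contains an edge realizing the distance between the parts. Hence
\[
l_1=r,\qquad d_{A_k}=l_k,\qquad d_{\{i_1,j_1\}}\ge l_2,
\]
where $l_2=\infty$ if $N=2$. For $k\ge2$, \eqref{eq:tame} confines $p_{A_k}$ to a ball of volume at most $C(1+l_k^{-3/2})$.

Write $i=i_1$, $j=j_1$ and $u=v_i-v_j$. Then $p_{A_1}$ equals $\frac{m_im_j}{m_i+m_j}u$ plus a linear combination of the $p_{A_k}$ with $k\ge2$. The energy bound for the pair $\{i,j\}$ reads
\[
\big|\,\|u\|^2-2(m_i+m_j)/l_1\big|\le C(1+l_2^{-1}).
\]
As $l_1\le l_2$, this confines $u$ to a set of volume at most $C(1+l_1^{-1/2})(1+l_2^{-1})$. The fibre of $\cT$ over the configuration therefore has volume at most
\[
\Gamma\,(1+l_1^{-1/2})(1+l_2^{-5/2})\prod_{k\ge3}(1+l_k^{-3/2}).
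\]
Integrate over $\|\xi_k\|\le2R$. All exponents are greater than $-3$ and $R\ge1/2$, so each of the $N-1$ integrals is at most $CR^3$. Under the restriction $l_1\le\rho$, the first one is at most $C\rho^{5/2}$. It remains to sum over the trees with ordered edges, of which there are at most $N^{2N}\le\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:measure}]
Let $X=\cC\cap\{\delta(T)\le\delta\}$. By \eqref{eq:slow}, a solution starting in $X$ spends a time at least $c_0\delta^{3/2}$ in $\cT\cap\{r\le2\delta\}$ before time $T+1/6$. The theorems of Fubini and Liouville give
\[
c_0\delta^{3/2}\vol X\le(T+1)\vol(\cT\cap\{r\le2\delta\})\le\Gamma(1+T)R^{3N-6}\delta^{5/2}.
\]
Similarly, \eqref{eq:sbound} and a dyadic decomposition in $r$ give
\[
\int_\cC\theta(T)\,d\!\vol\le CT\int_\cT\bar r^{-3/2}\,d\!\vol\le\Gamma\,TR^{3N-3}.
\]
Dividing by $\vol\Omega$ proves both statements.
\end{proof}

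\begin{proof}[Proof of Corollary~\ref{cor:long}]
A solution bounded on $[0,\infty)$ is $(\Lambda,R,T)$-confined for all $T$, for some integers $\Lambda$ and $R$. Fix these and rescale to $\Lambda=1$. The initial state belongs to the set of states whose entire forward orbit exists and lies in $\cT$. This set is forward invariant and has finite volume, so the flow restricted to it preserves the measure. As shown above, $s^{-1}$ is integrable on it. Birkhoff's ergodic theorem gives the first claim.

For the second, apply Theorem~\ref{th:measure} with $T=2^k$ and $\delta=2^{-k}k^{-3/2}$, and use the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cost}]
At the $k$-th node $t_k$, let $\rho_k=\bar r(t_k)$, and let $E_k$ be the error of the computed state in the norm $\|\cdot\|_{\rho_k}$. As long as $E_k\le1/40$, the computed state determines $\rho_k$ to within $5\%$. We can then choose a step between $c_2\rho_k^{3/2}/8$ and $c_2\rho_k^{3/2}/2$, shortening only the last one. By Lemma~\ref{lem:cauchy}, $\bar r/\rho_k$ stays in $[4/5,6/5]$ during the step. So \eqref{eq:logint} bounds the number of steps by $O(M)$.

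Advance by the Taylor polynomial of degree $p$, evaluated with error at most $2^{-p}$ in the norm $\|\cdot\|_{\rho_k}$. Cauchy's estimates in the state and in time give
\[
E_{k+1}\le C(E_k+2^{-p}).
\]
Starting from $E_0\le2^{-p}$, a choice $p=O(n+M)$ keeps $E_k\le1/40$ throughout and makes the final absolute error at most $2^{-n}$. The standard recurrences for Taylor coefficients (see \cite{acm}) perform one step in a number of bit operations polynomial in $p$ and $\log(2+R)$. It is not necessary to know $M$ in advance: one tracks the bound for $E_k$, and restarts with $p$ doubled whenever that bound is too large.

Finally, by Theorem~\ref{th:measure}, the integral over $\cC$ of any fixed power of $M$ is bounded by a polynomial in $T$.
\end{proof}

\section{Examples and sharpness}\label{sec:ex}

\subsection{An eccentric binary}

Let $N=2$. Consider the Kepler ellipse with semi-major axis $1$ and pericentre distance $\delta\le1/2$, started at apocentre. It is $(1,2,T)$-confined for every $T$, and it has one close encounter in each period $2\pi$. As $\delta\to0$, the distance near a pericentre time $t_*$ tends to that of the collision orbit, which is of order $|t-t_*|^{2/3}$. So neither the exponent $2/3$ in Theorems~\ref{th:apriori} and~\ref{th:main} nor the linear growth of $\#S$ can be improved.

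Moreover $s^{-1}\ge r^{-3/2}$. In terms of the eccentric anomaly $\phi$, each period adds at least
\[
\int_0^{2\pi}\frac{d\phi}{\sqrt{1-(1-\delta)\cos\phi}}\ge c\log\frac1\delta
\]
to $\theta$. Theorem~\ref{th:theta} is therefore sharp in $T$ and $\delta$.

\subsection{The measure of near-collisions}

Still with $N=2$, put $\xi=q_1-q_2$. Consider the initial states with $1<\|\xi\|<2$, $\|\dot\xi\|<1/2$ and $\xi\times\dot\xi\ne0$. They give ellipses with semi-major axis at most $4/3$ and period less than $10$, which are $(1,3,10)$-confined. The pericentre distance is at most $\|\xi\times\dot\xi\|^2$, and this is at most $\delta$ on a subset of volume at least $c\delta$. So the first power of $\delta$ in Theorem~\ref{th:measure} is optimal.

\subsection{The need for confinement}

Suppose that a solution satisfies (i) and the conclusion of Theorem~\ref{th:main}, with $\Lambda=1$. Conservation of energy gives $\|v_i\|\le C(1+\dist(t,S)^{-1/3})$. So each body travels a distance at most $\Gamma(1+T)$ by time $T$. The conclusion of Theorem~\ref{th:main} thus itself forces a bounded speed of expansion. In particular, it fails for the solutions of \cite{xia} when $T$ is close to the singular time.

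\section{Concluding remarks}\label{sec:concl}

Unless some body leaves at high speed, the close encounters of an $N$-body system are bounded in number, and none lasts longer than a parabolic two-body passage, up to constants. The time-renormalization \eqref{eq:s} therefore needs $O(\log(1/\delta))$ steps per unit time in the worst case, and $O(1)$ steps on average.

Two questions are left open. First, we give no bound for the measure of the initial states that leave a large ball by a given time. Showing that this measure tends to zero as the radius grows amounts to proving that non-collision singularities have measure zero. This is Simon's problem \cite{simon}, which we do not settle. Second, unlike the strip width in \cite{acmm}, our constants deteriorate as $\mu\to0$. They are effective, but too large for practical use. For planetary systems it would be valuable to know their true dependence on the mass ratios and on $N$.

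\end{document}
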